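# Counting and Dating Structural Breaks in Autoregressions with Unit and Explosive Roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate an unknown number of breaks in a vector autoregression whose regimes may be stationary, integrated, cointegrated or explosive, in any order and from any initial value. We show that $\ell_0$-penalized least squares, and a variant suited to many breaks, recover the number and dates of the breaks without trimming or knowledge of the regime types. The errors are martingale differences with more than two conditional moments. The roots enter the guarantee only through the distance $\eta$ between an explosive root and the other roots of its regime. For sub-Gaussian errors and slope changes of fixed size, regimes of length of order $\log(T/\eta)$ are sufficient, and this order is necessary for every method. In first-order models each date is estimated at its information-theoretic rate. This extends the known dating rates for one asset price bubble to an unknown number of bubbles.

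## 1 Introduction

Estimating how many times a time series model has changed, and when, is a classical problem in statistics and econometrics. The standard approach minimizes the sum of squared residuals over partitions of the sample (Bai and Perron, 1998, 2003) and charges a penalty for each break (Yao, 1988; Liu et al., 1997). Autoregressions are treated by Bai (2000), Chan et al. (2014) and Wang et al. (2019). Prokhorov et al. (2024) analyze the $\ell_0$ penalty in regressions with a growing number of breaks. These results assume stable regimes or regressors with well-behaved second moments.

Many breaks of economic interest alter stability itself. Examples are changes in persistence, changes in cointegration rank, and the birth and collapse of bubbles. Here least squares theory has been developed one configuration at a time, mostly for the scalar AR(1) model. Chong (2001) and Pang et al. (2018) study one break. Harvey et al. (2017), Pang et al. (2021) and Kurozumi and Skrobotov (2023) study one bubble.

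When the number of episodes is unknown, it is usually determined by tests, as in Phillips et al. (2015) for bubbles and Kejriwal (2020) for persistence. Harvey et al. (2020) first isolate each bubble by a test and then apply least squares to it. Kejriwal et al. (2025) analyze a model with an instantaneous collapse and give an algorithm that accommodates several bubbles. To our knowledge, it has remained open whether least squares can count and date breaks when the number, order and type of the regimes are all unknown.

The main obstacle is to bound how much least squares can overfit on a subsample. The general self-normalized inequality (de la Peña et al., 2004; Abbasi-Yadkori et al., 2011) involves the log-determinant of the design matrix. In an explosive regime this is of order $T$, as large as the signal of an ordinary break. The results of Lai and Wei (1983), Faradonbeh et al. (2018) and Sarkar and Rakhlin (2019) allow explosive roots, but concern a single regime. We need a bound for all subsamples at once, including those that start from an exponentially large value left by an earlier bubble.

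In this paper we prove such a bound and use it to answer the question. The answer is positive when the explosive roots are simple and not exponentially close to other roots. Unit, seasonal, local-to-unity and stable roots may have any multiplicity. We also show that the condition on explosive roots is needed by every method, even in a scalar Gaussian AR(2) model. This contrasts with scalar autoregressions without breaks, where least squares is consistent for all roots (Lai and Wei, 1983).

Section 2 introduces the model and the estimators. Section 3 gives the assumptions, the main results and the lower bounds. Section 4 treats first-order models and multiple bubbles. Section 5 concludes. The proofs are in the Appendices.

## 2 Methodology

Let $y_t\in\mathbb R^k$, $Y_t=(y_{t-1}^\top,\dots,y_{t-p}^\top)^\top\in\mathbb R^d$ with $d=kp$, and $x_t=(1,Y_t^\top)^\top$. The data follow

$$y_t=\mu_j+\Phi_jY_t+u_t=B_jx_t+u_t,\qquad T_{j-1}\le t<T_j,\quad j=1,\dots,m+1, \tag{1}$$

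where $T_0=1$, $T_{m+1}=T+1$ and $B_j\ne B_{j+1}$. The number of breaks $m$, the dates $T_j$ and the matrices $B_j$ are unknown and nonrandom, and may depend on $T$. If all $\mu_j$ are zero, one may instead take $x_t=Y_t$.

For an interval of dates $I$, let

$$R(I)=\min_B\sum_{t\in I}\|y_t-Bx_t\|^2 .$$

Given $\lambda>0$, the *penalized least squares* (PLS) estimator minimizes

$$\sum_{I\in\mathcal P}R(I)+\lambda(|\mathcal P|-1) \tag{2}$$

over all partitions $\mathcal P$ of $\{1,\dots,T\}$ into intervals.

We also use a variant that needs a smaller penalty when $m$ is large. Call an interval $I$ *homogeneous* if problem (2), posed on $I$ alone, is solved by leaving $I$ undivided. That is,

$$R(I)\le\sum_{i=1}^nR(I_i)+\lambda(n-1)\quad\text{for every partition of $I$ into intervals } I_1,\dots,I_n. \tag{3}$$

Every segment of the PLS partition is homogeneous. The *minimal homogeneous partition* (MHP) estimator is a partition of the sample into as few homogeneous intervals as possible.

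For either estimator, ties are broken by any fixed rule. We write $\widehat m$ for the number of estimated breaks and $\widehat T_1<\dots<\widehat T_{\widehat m}$ for the first dates of the new segments. The true and fitted coefficients at time $t$ are $B(t)$ and $\widehat B(t)$.

**Remark 1.** Neither estimator restricts the length or the number of segments. Dynamic programming computes PLS in $O(T^2)$ arithmetic operations. Running it from every starting date identifies all homogeneous intervals and gives MHP in $O(T^3)$ operations. The principle of choosing the simplest fit that passes local checks is that of Davies and Kovac (2001) and Frick et al. (2014).

## 3 Asymptotic properties

Fix $k$, $p$ and a constant $\kappa\ge1$. Norms of matrices are Frobenius norms, and $\mathbb I$ is an identity matrix. Put

$$n_j=T_j-T_{j-1},\qquad h_j=\lceil n_j/2\rceil,\qquad J_j=\|\Phi_{j+1}-\Phi_j\|.$$

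Let $A_j$ be the $d\times d$ companion matrix of $\Phi_j$. Its eigenvalues, listed with multiplicity, are the *roots* of regime $j$. A root $r$ is *explosive* if $|r|>1+\kappa(\log T)/T$. Let $\eta$ be the smallest distance between an explosive root and another root of the same regime. We set $\eta=1$ if this distance exceeds one or no such pair exists.

**Assumption A1.** For a filtration $(\mathcal F_t)$, the vector $Y_1$ is $\mathcal F_0$-measurable and $u_t$ is $\mathcal F_t$-measurable. Moreover, $E(u_t\mid\mathcal F_{t-1})=0$, $E(u_tu_t^\top\mid\mathcal F_{t-1})\succeq\kappa^{-1}\mathbb I$, and one of the following holds for all $t$:

- (a) $E\{\exp(\|u_t\|^2/\kappa)\mid\mathcal F_{t-1}\}\le2$;
- (b) $E(\|u_t\|^q\mid\mathcal F_{t-1})\le\kappa$ for a fixed $q>2$.

**Assumption A2.** $\max_j\|B_j\|\le\kappa$ and $\eta>0$.

There is no mixing condition and no condition on the size of $Y_1$. The conditional variance may change over time. For $k=p=1$ we always have $\eta=1$. Define

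$$\ell_T=\nu_T\log(T/\eta),\qquad \nu_T=\begin{cases}1&\text{under A1(a)},\\ T^{2/q}\log T&\text{under A1(b)}.\end{cases}$$

### 3.1 Number and dates of the breaks

In this subsection, constants depend only on $(k,p,\kappa,q)$. Probabilities converge uniformly over all processes that satisfy A1–A2.

Call an interval *pure* if it lies inside one regime. On a pure interval, the amount of overfitting is

$$N(I)=\sum_{t\in I}\|u_t\|^2-R(I)\ \ge 0 .$$

**Theorem 1.** *Under A1–A2 there is a constant $C$ such that, with probability tending to one, $N(I)\le C\ell_T$ for all pure intervals $I$.*

*Proof:* See Appendix B.

The idea is that an explosive component which stays polynomially bounded on $I$ is an ordinary predictable regressor. A component which becomes much larger can enter a bounded fitted value only with a tiny coefficient, and it then acts like the deterministic regressor $r^t$. In both cases the log-determinant can be replaced by a term of order $\log(T/\eta)$.

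For integers $1\le a\le h_j$ and $1\le b\le h_{j+1}$, define the realized signal of break $j$ by

$$D_j(a,b)=\min_B\Big\{\sum_{t=T_j-a}^{T_j-1}\|(B-B_j)x_t\|^2+\sum_{t=T_j}^{T_j+b-1}\|(B-B_{j+1})x_t\|^2\Big\}.$$

**Theorem 2.** *Under A1–A2 there are constants $C_1,C_2$ with the following property. Consider MHP with $\lambda\ge C_1\ell_T$, or PLS with $\lambda\ge C_1(m+1)\ell_T$. With probability tending to one, all of the following hold.*

1. *$\widehat m\le m$.*
2. *If $D_j(h_j,h_{j+1})>10\lambda$ for all $j\le m$, then $\widehat m=m$. In that case $T_j-a<\widehat T_j<T_j+b$ whenever $D_j(a,b)>10\lambda$.*
3. *If $\min(n_j,n_{j+1})J_j^2\ge2C_2\lambda$ for all $j\le m$, then*
$$\widehat m=m\qquad\text{and}\qquad|\widehat T_j-T_j|\le C_2\lambda/J_j^2,\quad j=1,\dots,m.$$
4. *For PLS, $\sum_{t=1}^T\|\{\widehat B(t)-B(t)\}x_t\|^2\le4(m+1)\lambda$.*

*Proof:* See Appendix C.

**Remark 2.** Suppose that $1/\eta$ is at most a power of $T$. Under A1(a), MHP with $\lambda=C_1\ell_T$ needs only $\min(n_j,n_{j+1})J_j^2\ge C\log T$, however many breaks there are. This has the same form as the optimal condition for changes in the mean of independent data (Wang et al., 2020). The choice $\lambda=(\log T)^2$ requires no knowledge of the constants. Under A1(b), the choice $\lambda=T^{2/q}(\log T)^3$ recovers slope changes of fixed size between regimes of length proportional to $T$, for every $q>2$.

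**Remark 3.** Part 3 is a guarantee for the least favorable roots. Part 2 also uses changes in the intercept and the extra signal produced by large regressors. For example, under its hypothesis $\widehat T_j=T_j$ as soon as $D_j(h_j,1)$ and $D_j(1,h_{j+1})$ both exceed $10\lambda$.

### 3.2 Lower bounds

Both terms in $\log(T/\eta)=\log T+\log(1/\eta)$ are necessary. The models below are scalar, start from zero and have independent centered Gaussian errors. We write $L$ for the lag operator and $\widetilde m$ for an arbitrary estimator of $m$.

**Theorem 3.**

*(i) Let $0<J\le1/10$, and let the positive integer $h\le\sqrt T$ satisfy $hJ^2\le(\log T)/10$. Let $P_0$ be the law of standard white noise. For $1\le i\le\lfloor T/(2h)\rfloor-1$, let $P_i$ be the AR(1) model with unit error variance whose coefficient is $J$ on $[2ih,2ih+h)$ and zero elsewhere. Then*

$$\liminf_{T\to\infty}\Big\{P_0(\widetilde m\ne0)+\max_{i\ge1}P_i(\widetilde m\ne2)\Big\}\ge1 .$$

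*(ii) Fix $r>1$. Let $1\le h\le T/2$, $n=T-h$, $r\le s\le r+r^{-h}$ and $\sigma\in\{1,s\}$. Let $Q$ be the model with one break given by*

$$(1-rL)(1-L/s)y_t=u_t\quad(t\le n),\qquad(1-rL)(1-sL)y_t=u_t\quad(t>n),$$

*with error variance $1$ for $t\le n$ and $\sigma^2$ afterwards. Let $P^\rho$ be the model $(1-\rho L)(1-L/s)y_t=u_t$ with constant coefficients, and with error variance $1$ for $t\le n$ and $\sigma^2/s^2$ afterwards. If*

$$\sup_{|\rho-r|\le1/T}P^\rho(\widetilde m\neq0)\to0,$$

*then $Q(\widetilde m=0)\to1$.*

*Proof:* See Appendix D.

**Remark 4.** Consider AR(2) models under A1(a) and A2, with $\kappa$ large, all $J_j\ge1/10$, and root separation at least $\eta$. By Theorem 2, the number of breaks can be estimated uniformly consistently if all regimes have length at least $C\log(T/\eta)$.

By Theorem 3, this is impossible if regimes of length $c\min\{T,\log(T/\eta)\}$ are allowed, for a small constant $c>0$. For $\eta\ge1/T$, use part (i). For $\eta<1/T$, use part (ii) with $r=2$, $s=2+\eta$ and $h=\lfloor\min\{T/2,\log_2(1/\eta)\}\rfloor$. The jump under $Q$ is then $(s-1/s)\sqrt{1+r^2}>1$.

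**Remark 5.** Taking $s=r$ in part (ii) gives a break at mid-sample into a regime with a double explosive root. If $\sigma=s$, each $P^\rho$ is a homoskedastic AR(2) model with simple roots. Every method with uniformly vanishing false alarm probability on these models misses the break. If $\sigma=1$, the errors under $Q$ are i.i.d., and part 1 of Theorem 2, applied to $P^\rho$, shows that PLS and MHP miss the break for every $\lambda\ge C\log T$. Common explosive roots are known to cause inconsistency in vector models (Phillips and Magdalinos, 2013). Breaks bring a related failure into scalar models.

## 4 First-order models and multiple bubbles

Now let $y_t=\rho_jy_{t-1}+u_t$ in regime $j$, with $y_0=0$ and $x_t=y_{t-1}$. In this model the factor $\lambda$ can be removed from the dating error. Put

$$\Delta_j=\rho_{j+1}-\rho_j,\qquad\mathcal V(I)=\sum_{t\in I}Ey_{t-1}^2,\qquad W_j^-=[T_j-h_j,T_j),\qquad W_j^+=[T_j,T_j+h_{j+1}).$$

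When $\widehat m=m$, let $S_j=[\min(T_j,\widehat T_j),\max(T_j,\widehat T_j))$ be the set of dates misplaced at break $j$.

**Assumption A3.** The errors are independent and have densities bounded by $\kappa$. The number $m$ is bounded, and $\min_{j,\pm}\Delta_j^2\,\mathcal V(W_j^\pm)/\lambda\to\infty$.

**Theorem 4.** *Under A1–A3, PLS with $\lambda\ge C_1(m+1)\ell_T$ satisfies*

$$P(\widehat m=m)\to1\qquad\text{and}\qquad\max_{j\le m}\Delta_j^2\,\mathcal V(S_j)=O_p(1).$$

*Proof:* See Appendix E.

**Remark 6.** With i.i.d. $N(0,\sigma^2)$ errors, $\Delta_j^2\mathcal V(S)/(2\sigma^2)$ is the Kullback–Leibler divergence of the true model from the model in which break $j$ is moved across $S$. Two models at bounded divergence cannot be told apart with probability tending to one. In this sense the rate cannot be improved, even if $m$, the coefficients and all other dates are known.

In the usual bubble model, a unit root regime is followed by an explosive regime with coefficient $1+c_1T^{-\alpha}$, a collapse with coefficient $1-c_2T^{-\beta}$, and another unit root regime. The three breaks are the origination, collapse and recovery dates. We allow an unknown, bounded number of such bubbles. Each has its own fixed $c_1>0$, $c_2\in(0,1)$ and $\alpha,\beta\in[0,1)$.

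**Corollary 1.** *In this model, let every regime have length proportional to $T$. Let the errors be independent, satisfy A1 and have densities bounded by $\kappa$. Suppose that $\lambda/\ell_T\to\infty$ and that $\lambda=o(T^{\min(2-2\alpha,\,1-\beta)})$ for every bubble. Then PLS satisfies $P(\widehat m=m)\to1$, and for each bubble:*

1. *the origination date has error $O_p(T^{2\alpha-1})$, and so is exact with probability tending to one if $\alpha<1/2$;*
2. *the collapse date is exact with probability tending to one;*
3. *the recovery date has error $O_p(T^\beta)$, and is exact with probability tending to one if $\alpha<\beta$.*

*Under A1(a), the single choice $\lambda=(\log T)^2$ is valid for all such models.*

*Proof:* See Appendix E.

These are the rates that Pang et al. (2018, 2021) and Kurozumi and Skrobotov (2023) obtain for a single episode with a known sequence of regimes. Those papers also derive limit distributions, which we do not.

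## 5 Conclusion

Least squares with a penalty on the number of breaks can count and date changes between stationary, integrated and explosive regimes without being told which is which. For sub-Gaussian errors and slope changes of fixed size, the shortest admissible regime has length of order $\log(T/\eta)$, and no method improves on this order.

Our results keep the dimension and the lag order fixed and assume martingale difference errors. The constants are not optimized, so we make no claim about the particular constant in BIC. We also leave open whether PLS, like MHP, can dispense with the factor $m+1$ in its penalty.

## Appendices

### Appendix A: Preliminaries

Throughout, $T$ is large, and $c,C$ are positive constants that may change from line to line. In Appendices A–C they depend only on $(k,p,\kappa,q)$.

Let $\Omega_0=\{\max_t\|u_t\|\le T\}$ under A1(a), and $\Omega_0=\{\max_t\|u_t\|^2\le\nu_T\}$ under A1(b). By Markov's inequality, $P(\Omega_0^c)$ is at most $2Te^{-T^2/\kappa}$ in the first case and $\kappa(\log T)^{-q/2}$ in the second. In both cases $\|u_t\|\le T$ on $\Omega_0$.

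The first lemma is the method of mixtures of de la Peña et al. (2004) and Abbasi-Yadkori et al. (2011).

**Lemma 1.** *There is a number $v\le C\nu_T$ with the following property. Let $\varepsilon_t$ be a coordinate of $u_t$, let $z_t$ be $\mathcal F_{t-1}$-measurable real vectors, let $I$ be a fixed interval and let $\tau,\delta>0$. Put $\Sigma=\sum_{t\in I}z_tz_t^\top$. On $\Omega_0$, outside an event of probability at most $\delta$,*

$$\sup_\gamma\Big[\sum_{t\in I}\{2\varepsilon_t\gamma^\top z_t-(\gamma^\top z_t)^2\}-\tau\|\gamma\|^2\Big]\le v\{\log\det(\mathbb I+\Sigma/\tau)+2\log(1/\delta)\}.$$

*Proof.* We first show that, for every predictable real sequence $g_t$,

$$E\Big[\mathbf 1_{\Omega_0}\exp\sum_{t\in I}(g_t\varepsilon_t-vg_t^2/2)\Big]\le1. \tag{4}$$

Under A1(a), $E(e^{g_t\varepsilon_t}\mid\mathcal F_{t-1})\le e^{vg_t^2/2}$ for a constant $v$ (Vershynin, 2018, Proposition 2.5.2), and (4) follows.

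Under A1(b), we use the inequality $e^{x-x^2/6}\le1+x+x^2/3$ of Delyon (2009). It holds because $\log(1+x+x^2/3)-x+x^2/6$ vanishes at zero and has derivative $x^3/(9+9x+3x^2)$. It shows that $\exp\sum(g_t\varepsilon_t-g_t^2\varepsilon_t^2/6-\kappa^{2/q}g_t^2/3)$ is a supermartingale. Hence (4) holds with $v=(\nu_T+2\kappa^{2/q})/3$.

Now take $g_t=\gamma^\top z_t/v$ and integrate (4) over $\gamma\sim N(0,(v/\tau)\mathbb I)$. With $X$ denoting the supremum in the lemma, completing the square gives

$$E\big[\mathbf 1_{\Omega_0}\det(\mathbb I+\Sigma/\tau)^{-1/2}e^{X/(2v)}\big]\le1.$$

Markov's inequality finishes the proof. ∎

Within one regime we drop the index $j$ and write

$$Y_{t+1}=AY_t+w_t,\qquad w_t=F(\mu+u_t),\qquad F=(\mathbb I_k,0,\dots,0)^\top .$$

Let $f(z)=\sum_{l=0}^nf_lz^l$ be a polynomial. If $t,\dots,t+n-1$ belong to the regime, iteration gives

$$\sum_{l=0}^nf_lY_{t+l}=f(A)Y_t+\sum_{i=0}^{n-1}G_iw_{t+i},\qquad G_i=\sum_{l>i}f_lA^{l-1-i}. \tag{5}$$

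Put $\psi(z)=\det(z\mathbb I-A)$ and $\chi(z)=(z-1)\psi(z)=\sum_{l=0}^{d+1}\chi_lz^l$. Their coefficients are bounded by A2, and $\psi(A)=\chi(A)=0$.

The next lemma transfers variation from the errors to the regressors by filtering, a device used by Lai and Wei (1986).

**Lemma 2.** *There are constants $c_0,C_0>0$ such that, with probability tending to one,*

$$\sum_{t\in I}(\theta_0+\theta^\top Y_t)^2\ge c_0|I|\,\|\theta\|^2$$

*for all pure $I$ with $|I|\ge C_0\log T$ and all $\theta_0\in\mathbb R$, $\theta\in\mathbb R^d$.*

*Proof.* Apply (5) with $f=\chi$. Since $\sum_l\chi_l(z^l-1)/(z-1)=\psi(z)$, we have $\sum_iG_i=\psi(A)=0$, so $\mu$ drops out. Since $\chi(1)=0$, so does $\theta_0$. With $g_t=\theta_0+\theta^\top Y_t$ we obtain

$$\sum_{l=0}^{d+1}\chi_lg_{t+l}=\beta^\top U_t, \tag{6}$$

where $U_t=(u_t^\top,\dots,u_{t+d}^\top)^\top$ and $\beta^\top=(\theta^\top G_0F,\dots,\theta^\top G_dF)$.

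The matrix $G_{d-i}$ is a monic polynomial of degree $i$ in $A$ with bounded coefficients. By induction, $\|\theta^\top A^iF\|\le C\|\beta\|$ for $i\le d$. The square matrix $(F,AF,\dots,A^{p-1}F)$ is block triangular, with identity diagonal blocks and bounded entries. Its inverse is therefore bounded, and $\|\theta\|\le C\|\beta\|$.

Choose $n=\lfloor|I|/(d+2)\rfloor$ disjoint blocks of $d+2$ consecutive dates in $I$, and let $\mathcal T$ be the set of their first dates. By A1, $E(U_tU_t^\top\mid\mathcal F_{t-1})\succeq\kappa^{-1}\mathbb I$, and $U_t$ has a bounded conditional moment of order greater than two. So, for a large constant $C$,

$$E(U_tU_t^\top\mathbf 1\{\|U_t\|\le C\}\mid\mathcal F_{t-1})\succeq(2\kappa)^{-1}\mathbb I .$$

Azuma's inequality, applied to each entry of the truncated matrices, gives $\sum_{t\in\mathcal T}U_tU_t^\top\succeq n(4\kappa)^{-1}\mathbb I$ with probability at least $1-Ce^{-cn}$. This is at least $1-T^{-3}$ if $C_0$ is large. On this event, (6) and the Cauchy–Schwarz inequality yield

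$$\Big(\sum_l\chi_l^2\Big)\sum_{t\in I}g_t^2\ge\frac{n\|\beta\|^2}{4\kappa}$$

for all $(\theta_0,\theta)$. There are at most $T^2$ intervals, so a union bound completes the proof. ∎

### Appendix B: Proof of Theorem 1

Omitting the intercept can only decrease $N(I)$, so we assume that it is included. We work on $\Omega_0$ and on the event of Lemma 2.

If $|I|<C_0\log T$, we use $N(I)\le\sum_{t\in I}\|u_t\|^2$. Under A1(b), this sum is at most $C_0\nu_T\log T$. Under A1(a), $E\exp(\sum_{t\in I}\|u_t\|^2/\kappa)\le2^{|I|}$, so the sum exceeds $\kappa(|I|+3\log T)$ with probability at most $T^{-3}$. A union bound settles the short intervals.

Now let $I=[t_1,t_2)$ be pure with $|I|\ge C_0\log T$. Let $\varepsilon_t$ be a coordinate of $u_t$, and let $g_t=\theta_0+\theta^\top Y_t$ be the least squares fit of $\varepsilon_t$ on $x_t$ over $I$. Then $N(I)$ is the sum over the $k$ coordinates of

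$$\sum_{t\in I}(2\varepsilon_tg_t-g_t^2). \tag{7}$$

Put $M=T/\eta\ge T$. Call a quantity *moderate* if its norm is at most $M^C$. Both $\sum_Ig_t^2$ and $\sum_I(\varepsilon_t-g_t)^2$ are at most $\sum_I\varepsilon_t^2\le T^3$. Hence $g_t$ is moderate, and so is $\theta$ by Lemma 2. The vectors $w_t$ are moderate as well. We use no bound on $\theta_0$ or $Y_t$.

Let $r_1,\dots,r_e$ be the explosive roots of $A$, where $e$ may be zero. Define the polynomials of degree $d$

$$f_i(z)=\frac{(z-1)\psi(z)}{(z-r_i)(r_i-1)\psi'(r_i)},\qquad i=1,\dots,e.$$

Their coefficients are moderate, because $|r_i-1|\ge1/T$ and $|\psi'(r_i)|\ge\eta^{d-1}$. We have $f_i(1)=0$ and $f_i(r_i)=1$, and $f_i$ is divisible by $\psi(z)/(z-r_i)$. Thus $\Pi_i=f_i(A)$ is the spectral projector of $r_i$ on $\mathbb C^d$. It is moderate and has rank one. Put $\Pi_0=\mathbb I-\sum_{i\ge1}\Pi_i$.

**Claim 1.** *For $t\in I$,*

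$$\Pi_0Y_t=A^{t-t_1}\Pi_0Y_{t_1}+b_{0t},\qquad\Pi_iY_t=r_i^{t-t_2}\Pi_iY_{t_2}+b_{it}\quad(i\ge1), \tag{8}$$

*where each $b_{it}$, $i\ge0$, is moderate and lies in the range of $\Pi_i$, and $b_{0t}$ is $\mathcal F_{t-1}$-measurable.*

We solve the first recursion forward and, as in Anderson (1959), the explosive ones backward. This gives (8) with

$$b_{0t}=\sum_{l=t_1}^{t-1}A^{t-1-l}\Pi_0w_l,\qquad b_{it}=-\sum_{l=t}^{t_2-1}r_i^{t-1-l}\Pi_iw_l .$$

The second sum is moderate because $|r_i|>1$.

For the first, take a Schur form $\Lambda+\Gamma$ of the restriction of $A$ to the range of $\Pi_0$. Here $\Lambda$ is diagonal with entries of modulus at most $1+\kappa(\log T)/T$, and $\Gamma$ is strictly upper triangular and bounded. In the expansion of $(\Lambda+\Gamma)^n$, every product with $d$ or more factors $\Gamma$ vanishes. Hence $\|(\Lambda+\Gamma)^n\|\le CT^{d-1+\kappa}$ for $n\le T$. So $A^n\Pi_0$ is moderate, and so is $b_{0t}$.

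**Claim 2.** *For $i\ge1$, the number $\theta^\top\Pi_iY_{t_2}$ is moderate.*

Let $t_0=t_2-1-d\in I$, and let $f_{il}$ be the coefficients of $f_i$. By (5) and $f_i(1)=0$, the sum $\sum_{l=0}^df_{il}g_{t_0+l}$ differs from $\theta^\top\Pi_iY_{t_0}$ by a moderate term. The sum is itself moderate, so $\theta^\top\Pi_iY_{t_0}$ is moderate. By (8),

$$\theta^\top\Pi_iY_{t_2}=r_i^{d+1}(\theta^\top\Pi_iY_{t_0}-\theta^\top b_{it_0}).$$

Since $|r_i|\le C$, the claim follows.

We next construct a small family of substitute regressors. Let $\mathcal H$ be the space of real sequences $(\zeta_t)_{t\in I}$ such that $\sum_l\chi_l\zeta_{t+l}=0$ whenever $t$ and $t+d+1$ lie in $I$. This space is nonrandom and has dimension $d+1$. Take a matrix whose columns are an orthonormal basis of $\mathcal H$, and denote its rows by $\phi_t^\top$, so that $\|\phi_t\|\le1$. For each fixed subset $\mathcal L\subseteq\{1,\dots,e\}$, define

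$$\xi_t^{\mathcal L}=\operatorname{Re}\Big(b_{0t}+\sum_{i\ge1,\ i\notin\mathcal L}\Pi_iY_t\Big),\qquad z_t^{\mathcal L}=\begin{pmatrix}\xi_t^{\mathcal L}\\ \phi_t\end{pmatrix}\in\mathbb R^{2d+1}.$$

The vector $z_t^{\mathcal L}$ is $\mathcal F_{t-1}$-measurable.

**Claim 3.** *There is a constant $C_3$ such that some $\mathcal L$ and $\gamma$, which may depend on the data, satisfy*

$$\|\gamma\|\le M^{C_3},\qquad\|z_t^{\mathcal L}\|\le M^{C_3},\qquad|g_t-\gamma^\top z_t^{\mathcal L}|\le dM^{-3}\qquad(t\in I).$$

Let $M^{C_4}$ bound all the moderate quantities in Claims 1 and 2. Choose

$$\mathcal L=\{i\ge1:\ \|\Pi_iY_{t_2}\|>M^{2C_4+3}\}.$$

If $i\ge1$ and $i\notin\mathcal L$, then $\Pi_iY_t$ is moderate throughout $I$ by (8). Hence $z_t^{\mathcal L}$ is moderate.

If $i\in\mathcal L$, then $b_{it}$ is a scalar multiple of $\Pi_iY_{t_2}$, because $\Pi_i$ has rank one. The scalar has modulus at most $M^{-C_4-3}$. By Claim 2, $|\theta^\top b_{it}|\le M^{-3}$.

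Substituting (8) into $g_t$ and taking real parts, we find $|g_t-\theta^\top\xi_t^{\mathcal L}-\zeta_t|\le dM^{-3}$, where

$$\zeta_t=\operatorname{Re}\Big(\theta_0+\theta^\top A^{t-t_1}\Pi_0Y_{t_1}+\sum_{i\in\mathcal L}r_i^{t-t_2}\theta^\top\Pi_iY_{t_2}\Big).$$

This sequence lies in $\mathcal H$, since $\chi$ is real and vanishes at $1$, at $A$ and at each $r_i$. It is moderate, since $g_t$ and $\theta^\top\xi_t^{\mathcal L}$ are. By orthonormality, $\zeta_t=\omega^\top\phi_t$ with $\omega$ moderate. The claim holds with $\gamma=(\theta^\top,\omega^\top)^\top$.

**Completion of the proof.** Apply Lemma 1 with $\tau=M^{-2C_3}$ and $\delta=T^{-3}$ to every long pure interval, every coordinate and every fixed subset $\mathcal L$. The total exceptional probability is at most $k2^d/T$.

Take $\mathcal L$ and $\gamma$ from Claim 3. Replacing $g_t$ by $\gamma^\top z_t^{\mathcal L}$ changes (7) by at most

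$$2dM^{-3}\sum_{t\in I}|\varepsilon_t-g_t|+Td^2M^{-6}\le C.$$

Also $\tau\|\gamma\|^2\le1$. Therefore (7) is at most

$$C+v\{(2d+1)\log(1+TM^{4C_3})+6\log T\}\le C\nu_T\log M=C\ell_T .$$

Summing over the coordinates proves the theorem. ∎

### Appendix C: Proof of Theorem 2

We work on the events of Theorem 1 and Lemma 2, after which the argument is deterministic. Let $K=C\ell_T$ be the bound in Theorem 1. Choose $C_1\ge1$ with $C_1\ell_T\ge5K$.

If $I$ lies in regime $j$, then

$$N(I)=\max_H\sum_{t\in I}(2u_t^\top Hx_t-\|Hx_t\|^2).$$

Taking $H=(B-B_j)/2$ and using $N(I)\le K$, we obtain for every $B$

$$\sum_{t\in I}\|y_t-Bx_t\|^2\ge\sum_{t\in I}\|u_t\|^2+\frac12\sum_{t\in I}\|(B-B_j)x_t\|^2-2K. \tag{9}$$

**Claim 1: parts 1 and 4.** If a pure interval is cut into $n\ge2$ pieces, the residual sum of squares falls by at most $nK\le\lambda(n-1)$. So every pure interval is homogeneous. The true partition is then admissible for MHP, which gives $\widehat m\le m$.

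For PLS we use the common refinement of the true and estimated partitions, as in the proof of Theorem 1 of Prokhorov et al. (2024). It has at most $\widehat m+m+1$ cells, all pure. Apply (9) on each cell, and compare the criterion with its value at the true partition and coefficients. This gives

$$\frac12\sum_t\|\{\widehat B(t)-B(t)\}x_t\|^2+\lambda(\widehat m-m)\le2K(\widehat m+m+1).$$

Since $\lambda\ge2K$, part 4 follows. If $\widehat m>m$, then $\widehat m+m+1\le2(m+1)(\widehat m-m)$. The display then forces $\lambda\le4K(m+1)$, contrary to the choice of $\lambda$.

**Claim 2: part 2.** Suppose that no estimated break lies strictly between $T_j-a$ and $T_j+b$. Then $W=[T_j-a,T_j+b)$ lies inside one estimated segment $I$. Let $I'$ and $I''$ be the parts of $I$ before and after $W$, with $R(\emptyset)=0$. Let $W^-$ and $W^+$ be the two pure parts of $W$. Fitting separate coefficients cannot increase the residual sum of squares, and $I$ satisfies (3). Hence

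$$R(I')+R(W)+R(I'')\le R(I)\le R(I')+R(W^-)+R(W^+)+R(I'')+3\lambda .$$

It follows that $R(W)\le\sum_W\|u_t\|^2+3\lambda$. On the other hand, (9) gives $R(W)\ge\sum_W\|u_t\|^2+D_j(a,b)/2-4K$. Thus $D_j(a,b)\le6\lambda+8K\le10\lambda$.

Consequently, $D_j(a,b)>10\lambda$ forces an estimated break in $(T_j-a,T_j+b)$. The $m$ windows $(T_j-h_j,T_j+h_{j+1})$ have no integer points in common, because $2h_j\le n_j+1$. Under the hypothesis of part 2, each contains an estimated break. Since $\widehat m\le m$, each contains exactly one, and there are no others. Applying the first sentence of this paragraph to smaller windows proves part 2.

**Claim 3: part 3.** Let $a=\lceil C_2\lambda/J_j^2\rceil$. The hypothesis gives $a\le\min(h_j,h_{j+1})$. Since $J_j\le2\kappa$ and $\lambda\ge\log T$, we have $a\ge C_0\log T$ if $C_2$ is large. Lemma 2, applied to each row, gives

$$D_j(h_j,h_{j+1})\ge D_j(a,a)\ge c_0a\min_\Phi(\|\Phi-\Phi_j\|^2+\|\Phi-\Phi_{j+1}\|^2)=\frac{c_0aJ_j^2}{2}.$$

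This exceeds $10\lambda$ if $C_2>20/c_0$. By part 2, $\widehat m=m$ and $|\widehat T_j-T_j|\le a-1\le C_2\lambda/J_j^2$. ∎

### Appendix D: Proof of Theorem 3

**Part (i).** We use the standard second moment argument. The likelihood ratio of $P_i$ to $P_0$ is

$$\Lambda_i=\exp\sum_{t=2ih}^{2ih+h-1}(Jy_ty_{t-1}-J^2y_{t-1}^2/2).$$

These ratios depend on disjoint sets of observations. Under $P_0$ they are therefore independent with mean one.

We can write $\Lambda_i^2=\exp(y^\top\Gamma y/2)$, where $y$ is standard normal in $\mathbb R^{h+1}$. The matrix $\Gamma$ is tridiagonal, with off-diagonal entries $2J$ and diagonal $(-2J^2,\dots,-2J^2,0)$. Its eigenvalues have modulus at most $4J+2J^2\le1/2$. Since $-\log(1-x)\le x+x^2$ for $|x|\le1/2$,

$$\log E_0\Lambda_i^2=-\tfrac12\log\det(\mathbb I-\Gamma)\le\tfrac12(\operatorname{tr}\Gamma+\operatorname{tr}\Gamma^2)\le4hJ^2\le0.4\log T .$$

There are at least $c\sqrt T$ ratios, so the variance of their average tends to zero. The uniform mixture of the $P_i$ thus approaches $P_0$ in total variation, which proves part (i).

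**Part (ii).** Here constants depend only on $r$, and $O_Q(1)$ means bounded in $Q$-probability. Set $\rho=r+\theta r^{-n}$, where $\theta$ has the standard normal law conditioned on $|\theta|\le T$. For large $T$, all these values satisfy $|\rho-r|\le1/T$. Let $\overline P$ be the resulting mixture of the $P^\rho$. We will show that

$$d\overline P/dQ\ge\exp\{-O_Q(1)\}. \tag{10}$$

This suffices, because $\overline P(\widetilde m\ne0)\to0$ and, for every $\delta>0$,

$$Q(\widetilde m\ne0)\le Q(d\overline P/dQ<\delta)+\overline P(\widetilde m\ne0)/\delta .$$

*The likelihood ratio.* Let $u_t$ denote the residuals of model $Q$, and $\sigma_t^2$ their variances under $Q$. Put

$$e_t=y_t-ry_{t-1},\qquad e_t^\rho=y_t-\rho y_{t-1},\qquad g_t=\begin{cases}y_{t-1}-y_{t-2}/s,&t\le n,\\ y_{t-1}-sy_{t-2},&t>n.\end{cases}$$

Then $u_t-\theta r^{-n}g_t$ equals $e^\rho_t-e^\rho_{t-1}/s$ for $t\le n$, and equals $e^\rho_t-se^\rho_{t-1}$ for $t>n$. For $t>n$, the standardized residual of $P^\rho$ is $(se^\rho_t-e^\rho_{t-1})/\sigma$. Summing the identity

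$$(se^\rho_t-e^\rho_{t-1})^2-(e^\rho_t-se^\rho_{t-1})^2=(s^2-1)\{(e^\rho_t)^2-(e^\rho_{t-1})^2\}$$

over $t>n$ gives

$$\log\frac{dP^\rho}{dQ}=h\log s-\frac{s^2-1}{2\sigma^2}\{(e^\rho_T)^2-(e^\rho_n)^2\}+\sum_{t=1}^T\frac{\theta r^{-n}u_tg_t-\theta^2r^{-2n}g_t^2/2}{\sigma_t^2}. \tag{11}$$

*Moment bounds.* Write $\|\cdot\|_2$ for the norm of $L^2(Q)$. Under $Q$, $e_t=e_{t-1}/s+u_t$ for $t\le n$, and $e_t=se_{t-1}+u_t$ afterwards. Also $(s/r)^h\le\exp(hr^{-h})\le C$. Hence $\|e_t\|_2\le C$ for $t\le n$, and $\|e_t\|_2\le Cr^{t-n}$ for $t>n$. From $y_t=\sum_{l\le t}r^{t-l}e_l$ and $h\le n$, we get $\|y_t\|_2\le Cr^t$.

It follows that $\|g_t\|_2\le Cr^t$ for $t\le n$. For $t>n$ we have $g_t=e_{t-1}-(s-r)y_{t-2}$, so $\|g_t\|_2\le Cr^{t-h}$. Therefore $\sum_tE_Qg_t^2\le Cr^{2n}$. Since $g_t$ is predictable, the last sum in (11) is at least $-(1+\theta^2)O_Q(1)$, where the $O_Q(1)$ term does not depend on $\theta$.

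*Integration over $\theta$.* The variable $Z=r^{-T}y_{T-1}$ is centered Gaussian with bounded variance. The coefficient of $u_1$ is nonnegative in every $e_l$ and equals one in $e_1$. So $\operatorname{Var}_Q(Z)\ge r^{-4}$, and both $Z$ and $1/Z$ are $O_Q(1)$. Hence $\theta^*=r^{-h}e_T/Z$ is $O_Q(1)$, and

$$e^\rho_T=e_T-\theta r^{-n}y_{T-1}=r^hZ(\theta^*-\theta).$$

On the interval $|\theta-\theta^*|\le r^{-h}$ we have $|e_T^\rho|\le|Z|$. By (11), $dP^\rho/dQ\ge r^h\exp\{-O_Q(1)\}$ uniformly on this interval. Its prior mass is at least $r^{-h}\exp\{-O_Q(1)\}$, with $Q$-probability tending to one. Multiplying the two bounds gives (10). ∎

### Appendix E: Proofs of Theorem 4 and Corollary 1

**Proof of Theorem 4.** Write $V(I)=\sum_{t\in I}y_{t-1}^2$ and $X(I)=\sum_{t\in I}y_{t-1}u_t$.

**Claim 1.** *If $I$ is nonrandom and $\mathcal V(I)>0$, then for all $\epsilon>0$*

$$P\{V(I)\le\epsilon\mathcal V(I)\}\le C\sqrt\epsilon. \tag{12}$$

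We use Theorem 1.2 of Rudelson and Vershynin (2015). It states that if independent variables have densities bounded by $\kappa$, then any linear combination of them with coefficient vector of unit Euclidean norm has density bounded by $\sqrt2\kappa$. Each $y_t$, $t\ge1$, is a linear combination of the errors, whose variances are bounded. Therefore $P(y_t^2\le2\epsilon Ey_t^2)\le C\sqrt\epsilon$.

Give date $t\in I$ the weight $Ey_{t-1}^2/\mathcal V(I)$. If $V(I)\le\epsilon\mathcal V(I)$, the dates with $y_{t-1}^2\le2\epsilon Ey_{t-1}^2$ have total weight at least $1/2$. Markov's inequality gives (12).

**Claim 2.** *With probability tending to one, $\widehat m=m$ and*

$$|\Delta_j|V(S_j)\le3|X(S_j)|\qquad\text{for all }j. \tag{13}$$

By (12) and A3, there is a sequence $\omega_T\to\infty$ such that, with probability tending to one, $\Delta_j^2V(W_j^\pm)\ge\omega_T\lambda$ for all $j$. Then

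$$D_j(h_j,h_{j+1})=\frac{\Delta_j^2V(W_j^-)V(W_j^+)}{V(W_j^-)+V(W_j^+)}\ge\frac{\omega_T\lambda}2 .$$

Part 2 of Theorem 2 gives $\widehat m=m$. Since $2h_j\le n_j+1$, it also shows that $W_j^-\cup W_j^+$ is covered by the estimated segments $j$ and $j+1$. Let $\widehat\rho_j$ and $\widehat\rho_{j+1}$ be their fitted coefficients.

If $\widehat T_j=T_j$, then (13) is trivial. Suppose that $\widehat T_j>T_j$; the other case follows by exchanging the two sides. We apply part 4 of Theorem 2 three times, recalling that $m$ is bounded.

- On $W_j^-$ it gives $(\widehat\rho_j-\rho_j)^2\le C\Delta_j^2/\omega_T$, and hence $|\widehat\rho_j-\rho_{j+1}|\ge|\Delta_j|/2$.
- On $S_j$ it then gives $\Delta_j^2V(S_j)\le C\lambda$, and hence $\Delta_j^2V(W_j^+\setminus S_j)\ge\omega_T\lambda/2$.
- On $W_j^+\setminus S_j$ it finally gives $(\widehat\rho_{j+1}-\rho_{j+1})^2\le C\Delta_j^2/\omega_T$.

Thus $a=\rho_{j+1}-\widehat\rho_j$ equals $\Delta_j\{1+o(1)\}$, and $b=\rho_{j+1}-\widehat\rho_{j+1}$ is $o(|\Delta_j|)$.

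As in Prokhorov et al. (2024), move the estimated break to $T_j$ and keep the fitted coefficients. The penalty is unchanged, so the sum of squares cannot decrease. That is,

$$(a^2-b^2)V(S_j)+2(a-b)X(S_j)\le0 .$$

Since $a^2>b^2$, this gives $|a+b|V(S_j)\le2|X(S_j)|$, and (13) follows.

**Claim 3.** $\Delta_j^2\mathcal V(S_j)=O_p(1)$.

Fix $j$ and one side of $T_j$. Let $\mathcal S_i$ be the family of intervals $S$ that are adjacent to $T_j$ on that side and satisfy $2^i\le\Delta_j^2\mathcal V(S)<2^{i+1}$. This family is nonrandom and nested. If it is nonempty, let $S'$ and $S''$ be its smallest and largest members.

If some $S\in\mathcal S_i$ satisfies $|\Delta_j|V(S)\le3|X(S)|$, then

$$\Delta_j^2V(S')\le2^{3i/4}\qquad\text{or}\qquad3|\Delta_j|\max_{S\in\mathcal S_i}|X(S)|>2^{3i/4}.$$

By (12), the first event has probability at most $C2^{-i/8}$. Each $X(S)$ is a difference of two partial sums of the martingale differences $y_{t-1}u_t$, $t\in S''$. Their total variance is at most $C\mathcal V(S'')$. By Doob's inequality, the second event has probability at most $C2^{i}2^{-3i/2}$.

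Sum these bounds over $i\ge i_0$, both sides and the boundedly many $j$. Together with Claim 2, this gives

$$P\Big\{\widehat m\ne m\ \text{ or }\ \max_j\Delta_j^2\mathcal V(S_j)\ge2^{i_0}\Big\}\le C2^{-i_0/8}+o(1),$$

which proves the theorem. ∎

**Proof of Corollary 1.** The second moments satisfy $Ey_t^2=\rho_j^2Ey_{t-1}^2+Eu_t^2$ in regime $j$, with $Eu_t^2\ge1/\kappa$. We consider the three kinds of break in turn.

*Origination.* Here $\Delta_j^2=c_1^2T^{-2\alpha}$, and $Ey_{t-1}^2\ge cT$ on $W_j^-\cup W_j^+$. So $\Delta_j^2\mathcal V(S)\ge cT^{1-2\alpha}|S|$ for every $S$ in this window.

*Collapse.* Here $|\Delta_j|\ge c_1T^{-\alpha}$, and $Ey_{t-1}^2\ge\exp(cT^{1-\alpha})$ for $t\in\{T_j-1,T_j\}$. So $\Delta_j^2\mathcal V(S)$ grows faster than any power of $T$, uniformly over nonempty intervals $S$ adjacent to $T_j$.

*Recovery.* Here $\Delta_j^2=c_2^2T^{-2\beta}$. On $W_j^-\cup W_j^+$,

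$$Ey_{t-1}^2\ge\kappa^{-1}\sum_{0\le i<cT}(1-c_2T^{-\beta})^{2i}\ge cT^\beta .$$

So $\Delta_j^2\mathcal V(S)\ge cT^{-\beta}|S|$ in this window. If $\alpha<\beta$, we also have $Ey_{t-1}^2\ge\exp(cT^{1-\alpha}-CT^{1-\beta})$ for $t\in\{T_j-1,T_j\}$. The conclusion reached for the collapse then holds here too.

Taking $S=W_j^\pm$, whose lengths are proportional to $T$, verifies A3. Theorem 4 therefore applies, and its proof shows that $S_j\subseteq W_j^-\cup W_j^+$ with probability tending to one. Taking $S=S_j$ gives the stated rates. ∎
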